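# A short proof of the rigidity of ellipses from an interior band of caustics

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Huang proved that a billiard table close to a noncircular ellipse is an ellipse if it has integrable rational caustics for all rational rotation numbers in an arbitrary open interval. A sparse subfamily of these rotation numbers suffices. We give a short proof of both statements under a weaker regularity assumption. The linearized problem is solved by one cohomological equation in two complex variables and an elementary extension lemma.

## 1. Introduction

A *table* is a bounded convex planar domain with $C^2$ boundary of positive curvature. A *caustic* is a simple closed convex curve inside the table whose supporting lines are reflected to supporting lines. The oriented supporting lines with the caustic on their left form an invariant curve of the billiard map, with rotation number in $(0,1/2)$. The caustic is *integrable rational* if every point of this invariant curve is periodic.

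Avila, De Simoi and Kaloshin [ADK] proved that such caustics for the rotation numbers $1/q$, $q\ge3$, characterize ellipses locally at small eccentricity. Kaloshin and Sorrentino [KS] treated every eccentricity. Rotation numbers close to $0$ were treated in [HKS] for nearly circular tables, and by Koval [Kv] for almost every eccentricity. The best previous result for an arbitrary interval is Huang's [H]. To our knowledge, his is its only proof.

### Results

Fix a noncircular ellipse $E_0$, a nonempty open interval $I\subset(0,1/2)$, and a rational $\rho_*\in I$. Fix $N\geq 1$ such that
$$\rho_n:=\lceil n\rho_*\rceil/n\in I\qquad(n\ge N).$$
We write $h$ for the support function of a table and $h_E$ for that of an ellipse $E$.

**Theorem 1.** *Let $\tau>9/2$. There are a finite set $\mathcal F\subset I\cap\mathbb Q$ and $\varepsilon>0$ with the following property. A table with $\|h-h_{E_0}\|_{H^\tau}<\varepsilon$ is an ellipse if it has an integrable rational caustic for every rotation number in $\{\rho_n:n\ge N\}\cup\mathcal F$.*

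If $E_0$ has semiaxes $a>b$, the *elliptic graph* of a periodic function $\mu$ is the curve
$$\varphi\mapsto\big((a\cosh\mu+b\sinh\mu)\cos\varphi,\ (b\cosh\mu+a\sinh\mu)\sin\varphi\big).$$

**Corollary 2.** *There is a finite set $\mathcal F\subset I\cap\mathbb Q$ such that for all $r>11/2$ and $M>0$ there is $\varepsilon>0$ with the following property. A positively curved elliptic graph with $\|\mu\|_{H^r}\le M$ and $\|\mu\|_{C^1}<\varepsilon$ is an ellipse if it has an integrable rational caustic for every rotation number in $\{\rho_n:n\ge N\}\cup\mathcal F$. The $H^r$ bound may be replaced by a $C^{5,\alpha}$ bound with any $\alpha>0$.*

All these rotation numbers lie in $I\cap\mathbb Q$. So Corollary 2 contains Huang's main theorem and its sparse form [H, Theorems 1.2 and 12.2].

The main difficulty is the linearized problem. Parametrize a noncircular ellipse $E$ in its principal axes by $X(\varphi)=(a\cos\varphi,b\sin\varphi)$, and put $D=|X'|^2$. Let $\varphi=\Phi_\rho(\theta)$ be the action-angle parametrization at rotation number $\rho$, recalled in Section 2. For a periodic distribution $v$, let $c_n(v,\rho)$ be the $n$th Fourier coefficient of $v\circ\Phi_\rho$. Put
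$$\mathcal T_E=\{\text{trigonometric polynomials of degree}\le2\}/D .$$

**Theorem 3** ([H, Theorem 1.4] and its extension to distributions). *Suppose $c_n(v,\rho)=0$ whenever $n\ne0$, $\rho\in I$ and $n\rho\in\mathbb Z$. Then $v\in\mathcal T_E$.*

The hypothesis says that the sum of $v$ over the periodic orbits of each rational rotation number in $I$ does not depend on the orbit.

### What is new

The main contribution is the proof of Theorem 3. In [H] it takes Sections 5–11. That proof uses a parametrix, a Borel–Volterra equation, the gluing of two multivalued continuations, a lemma on prime grids, Picard–Fuchs equations, and an elimination of monodromy. We use none of these, and our continuation of $v$ is single-valued throughout.

We observe instead that the hypothesis cancels every small divisor $e^{2\pi in\rho}-1$. The cohomological equation therefore has a solution holomorphic in both $\theta$ and $\rho$. Telescoping it shows that an outermost singularity of $v$ must cancel against another singularity on its orbit, at which the two singular curves in $\mathbb C^2$ are tangent. Such a tangency can persist in $\rho$ only at the zeros of $D$.

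The nonlinear part is also shorter. We use the generating function of Bialy and Mironov [BM], which is linear in $h$. This removes the changes of graph coordinates and the estimates for grazing chords. It also gives a quadratic error in $H^1$ rather than $C^1$, which accounts for the exponent $9/2$.

Several ideas are borrowed. Complex singularities were used for this problem in [PR, KS], and the scheme of a quadratic error followed by interpolation goes back to [ADK]. From [H] we take the differentiation in $\rho$ of the focal pair in Section 4.4, the comparison of actions in Lemma 8, and the Vandermonde matrix in Lemma 9. No result of [H] is assumed.

## 2. The elliptic billiard

Let $k_0$ be the eccentricity of $E$, so that $D=a^2(1-k_0^2\cos^2\varphi)$. For $0<\lambda<b$, the confocal ellipse with semiaxes $\sqrt{a^2-\lambda^2}$ and $\sqrt{b^2-\lambda^2}$ is a caustic. Its eccentricity is $k=ak_0/\sqrt{a^2-\lambda^2}\in(k_0,1)$. Let $K$ and $K'$ be the complete and complementary elliptic integrals of modulus $k$.

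We use two classical facts [CF, PR]. First, a chord tangent to this caustic meets $E$ at $X(\varphi)$ at the angle $\delta\in(0,\pi/2)$ given by
$$\sin\delta=\lambda/\sqrt{D(\varphi)}.\tag{1}$$
Second, in the coordinate
$$\theta=G(\varphi)=\frac{\pi}{2K}\int_0^\varphi\frac{dt}{\sqrt{1-k^2\cos^2t}}\tag{2}$$
the billiard acts by $\theta\mapsto\theta+2\pi\rho$, where $\rho$ runs from $0$ to $1/2$ as $\lambda$ runs from $0$ to $b$. Applying this to a vertical chord tangent to the caustic gives
$$\pi\rho=G(\arccos(k_0/k)).\tag{3}$$

By (1), the endpoint $\varphi_1$ of the chord from a fixed $\varphi$ satisfies $\partial_\lambda\varphi_1>0$. Differentiating $G(\varphi_1)-G(\varphi)=2\pi\rho$ gives
$$2\pi\,d\rho/d\lambda>(\partial_\lambda G)(\varphi_1)-(\partial_\lambda G)(\varphi).$$
The right side has mean zero in $\theta$, so $d\rho/d\lambda>0$. We use $\rho$ as the parameter and denote $\rho$-derivatives by dots. Put
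$$\Phi_\rho=G_\rho^{-1},\qquad Y=(\partial_\rho G_\rho)\circ\Phi_\rho .$$
The function $Y$ is odd, $\pi$-periodic and real on the real axis. The last inequality becomes the twist condition
$$Y(\theta+2\pi\rho)-Y(\theta)<2\pi\qquad(\theta\in\mathbb R).\tag{4}$$

**Complexification.** Put $z=e^{-i\varphi}$ and $\omega(z)=2z/(1+z^2)=1/\cos\varphi$. Define $0<z_*<\kappa<1$ by
$$\omega(z_*)=k_0,\qquad\omega(\kappa)=k .$$
Then $D$ vanishes at $z=\pm z_*$, and $\kappa$ is strictly increasing in $\rho$. Put $\sigma=\pi K'/(2K)$ and
$$P_\rho(\theta)=e^{-i\Phi_\rho(\theta)}=\operatorname{sn}u+i\operatorname{cn}u,\qquad u=K+2K\theta/\pi .$$
This function is jointly holomorphic in $(\theta,\rho)$ near every point with $\rho$ real at which it is finite. It satisfies $\partial_\rho P=-YP'$.

In the variable $z$, the form $dG$ is a constant multiple of $dz/\sqrt{(z^2-\kappa^2)(z^2-\kappa^{-2})}$. Thus $G$ is the Schwarz–Christoffel map of the lower half-plane onto the rectangle $0<\operatorname{Re}\theta<\pi$, $|\operatorname{Im}\theta|<\sigma$. Reflection and the identity $\operatorname{sn}(u-iK')=1/(k\operatorname{sn}u)$ give the following standard properties; see [DLMF, §22.4].

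**(P1)** $P$ is elliptic of order two, with periods $2\pi$ and $4i\sigma$. It is even about $\pm i\sigma$, and its critical points are $\pm i\sigma+\pi\mathbb Z$ modulo periods. We have $P(\theta+\pi)=-P(\theta)$ and $P(-\bar\theta)=\overline{P(\theta)}$. Also $|P|>1$ for $0<\operatorname{Im}\theta<2\sigma$.

**(P2)** $\Phi$ maps the strip $|\operatorname{Im}\theta|<\sigma$ conformally onto $\Pi_k=\{\varphi:k^2\cos^2\varphi\notin[1,\infty)\}$. Its inverse is (2) with the principal root, so $\operatorname{Re}G'>0$ on $\Pi_k$. The function $P$ maps $-\sigma<\operatorname{Im}\theta<0$ onto the unit disc minus $[-\kappa,\kappa]$. The part $0<\operatorname{Re}\theta<\pi/2$ of this strip goes into the open fourth quadrant.

**(P3)** $P$ maps the line $\operatorname{Im}\theta=-\sigma$ onto $[-\kappa,\kappa]$. Modulo periods, the preimages of $s\in(-\kappa,\kappa)$ are $\pm\chi_s-i\sigma$, where
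$$\chi_s=G(\arccos(\omega(s)/k))\in(0,\pi).$$
By (3), $\chi_{z_*}=\pi\rho$. So the two preimages of $z_*$ are one billiard step apart.

Finally, $Y'=(\partial_\rho\log G')\circ\Phi$, so
$$Y'=-\frac{\dot K}{K}+\frac{k\dot k}{\omega(P)^2-k^2},\qquad \dot k>0.\tag{5}$$

## 3. Two lemmas

The first lemma shows that the coincidence in (P3) is exceptional.

**Lemma 4.** *Let $\vartheta(\rho)$ be continuous on an open interval, with $P_\rho(\vartheta(\rho))=s$ constant. Let $j\neq0$ be an integer. Then $P_\rho(\vartheta(\rho)+2\pi j\rho)$ is nonconstant in each of the following cases:*

*(a) $|\operatorname{Im}\vartheta|<\sigma$;*

*(b) $\vartheta=\pm\chi_s-i\sigma$ and $s\ne\pm z_*$;*

*(c) $\vartheta=-\pi\rho-i\sigma$ and $j\ne1$.*

*Proof.* Regard everything as a function of $k$. For $s>0$, the function $\chi_s$ is analytic on $\omega(s)<k<1$ and comparable to $\sqrt{k-\omega(s)}$ at the left endpoint. Hence the constant $1$ and the functions $\chi_s$, $s>0$, are linearly independent on any interval where they are defined. Indeed, a relation would persist down to the largest $\omega(s)$ occurring in it, where exactly one term is not analytic. Note also that $\chi_{-s}=\pi-\chi_s$.

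Suppose $P_\rho(\vartheta+2\pi j\rho)=s'$ is constant. In case (a), there are fixed $\varphi,\varphi'\in\Pi_k$ with
$$G(\varphi')-G(\varphi)=2\pi j\rho=2j\chi_{z_*}.$$
Since $\Pi_k$ grows as $k$ decreases, the left side is analytic down to and across $k=k_0$. The right side is not.

In cases (b) and (c) we have $s'\in(-\kappa,\kappa)$. In case (b), $2j\chi_{z_*}\pm\chi_s\pm\chi_{s'}$ is constant for some choice of signs. In case (c), $(2j-1)\chi_{z_*}\pm\chi_{s'}$ is constant. Both contradict linear independence. ∎

The second lemma is a form of the local tube theorem (compare [Km]). Use coordinates $(w,t)\in\mathbb C^2$, and consider functions holomorphic near an initial segment of the ray $\{(iy,0):y>0\}$. Call such a function *regular* if it extends holomorphically to a neighborhood of the origin.

Let $A\subset\mathbb R$ be a compact interval, possibly a point. Say that the function *has slopes in $A$* if, for every $\epsilon\in(0,1)$, it extends holomorphically to the intersection of some ball about the origin with the convex cone
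$$W(A,\epsilon)=\{\operatorname{Im}(w+mt)>\epsilon(|w|+|t|)\ \text{ for all } m\in A\}.$$
This property is preserved by sums and by enlarging $A$. A regular function has slopes in every $A$. Slopes serve as an elementary substitute for the analytic wave front set.

**Lemma 5.** *If $F$ has slopes in each of two disjoint compact intervals $A_1$ and $A_2$, then $F$ is regular.*

*Proof.* After replacing $(w,t)$ by $(w+ct,c't)$ with $c,c'$ real, we may assume $A_1\subset[2,\Lambda]$ and $A_2\subset[-\Lambda,-2]$. Take $\epsilon=1/(2\Lambda+10)$. The two extensions of $F$ agree on the convex intersection of their domains. After a dilation, $F$ is therefore holomorphic on
$$\Omega=\big(W(A_1,\epsilon)\cup W(A_2,\epsilon)\big)\cap\{|w|+|t|<\Lambda+5\}.$$

Consider the discs $\{(\zeta+it^2,t):|t|\le1\}$, where $\zeta$ lies in the open $1/2$-neighborhood $Z$ of the segment $[0,i(\Lambda+2)]$. For $|t|=1$,
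$$\operatorname{Im}(it^2)+2|\operatorname{Im}t|=1+2|\operatorname{Im}t|\,(1-|\operatorname{Im}t|)\ge1 .$$
So all their boundary circles lie in $\Omega$: use $A_1$ where $\operatorname{Im}t\ge0$ and $A_2$ where $\operatorname{Im}t\le0$. Hence
$$\frac1{2\pi i}\oint_{|\xi|=1}\frac{F(\zeta+i\xi^2,\xi)}{\xi-t}\,d\xi$$
is holomorphic for $\zeta\in Z$, $|t|<1$.

For $\zeta$ near $i(\Lambda+2)$ the whole disc lies in $\Omega$, and the integral equals $F(\zeta+it^2,t)$. This equality propagates down the ray. The map $(\zeta,t)\mapsto(\zeta+it^2,t)$ is an automorphism of $\mathbb C^2$ fixing the ray, so $F$ is regular. ∎

## 4. Proof of Theorem 3

### 4.1. The singular set

Write $v=\hat v(0)+v_++v_-$, where $v_+$ and $v_-$ contain the positive and the negative frequencies. For $l\ge1$, the function $e^{il\Phi}=P^{-l}$ is holomorphic on $0\le\operatorname{Im}\theta\le2\sigma$ and even about $i\sigma$. With $q=e^{-2\sigma}<1$ and $n\ge1$, this and the symmetry $\varphi\mapsto-\varphi$ give
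$$c_{-n}(v_+,\rho)=q^nc_n(v_+,\rho),\qquad c_n(v_-,\rho)=q^nc_{-n}(v_-,\rho).$$
So $c_n(v,\rho)=c_{-n}(v,\rho)=0$ implies $c_n(v_+,\rho)=0$.

The function
$$V(z)=\sum_{l\ge1}\hat v(l)z^{-l}$$
is holomorphic for $|z|>1$. We shall prove that it is a linear combination of $1/(z-z_*)$ and $1/(z+z_*)$. Since $D$ is a Laurent polynomial of degree two vanishing at $\pm z_*$, this gives $v_+\in\mathcal T_E$. The same result for $v(-\varphi)$ gives $v_-\in\mathcal T_E$. Constants belong to $\mathcal T_E$, so the theorem will follow.

Let $S$ consist of $0$ and all points $s\neq0$ to which $V$ cannot be continued from infinity along the ray $[1,\infty)s$. Then $S$ is a compact subset of the closed unit disc. The function $V$ is single-valued and holomorphic on $\mathbb C\setminus S$, its Mittag-Leffler star at infinity. For $\rho\in I$ put
$$\eta(\rho)=\max\{\operatorname{Im}\theta:\ -\sigma\le\operatorname{Im}\theta\le0,\ P_\rho(\theta)\in S\}.$$
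Call the maximizers *leading points*. Since $\kappa$ is strictly increasing, we can shrink $I$ so that one of the following holds throughout $I$:

* **(A)** $S$ meets the unit circle, so $\eta=0$;
* **(B)** $-\sigma<\eta<0$;
* **(C)** $S\subset(-\kappa,\kappa)$, so $\eta=-\sigma$.

In each case $P_\rho'\ne0$ at all leading points. Put
$$g(\theta,\rho)=V(P_\rho(\theta)),\qquad f(\theta,\rho)=(\theta+2\pi\rho,\rho).$$

### 4.2. The cohomological equation

**Lemma 6.** *Let $\rho_0\in I$ and $\sigma_1=\sigma(\rho_0)/2$. There are a complex disc $B$ centered at $\rho_0$ and a constant $C$ with the following properties.*

*(i) $\eta$ is Lipschitz on $B\cap\mathbb R$. If it is differentiable at $\rho_0$, then $\operatorname{Im}Y=\dot\eta(\rho_0)$ at every leading point for $\rho_0$.*

*(ii) Put $\tilde\eta(\rho)=\eta(\operatorname{Re}\rho)+C|\operatorname{Im}\rho|$. There are a function $U$ holomorphic on $\{\rho\in B,\ \operatorname{Im}\theta>\tilde\eta(\rho)\}$ and a function $g_0$ holomorphic on $\{\rho\in B,\ \operatorname{Im}\theta<\sigma_1\}$ such that*
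$$g=U\circ f-U+g_0\tag{6}$$
*near every point with $\rho\in B\cap\mathbb R$ and $\eta(\rho)<\operatorname{Im}\theta<\sigma_1$.*

*Proof.* The level curves of $(\theta,\rho)\mapsto P_\rho(\theta)$ solve $d\theta/d\rho=Y$. The leading points for $\rho_0$ form a compact set modulo $2\pi$. On a neighborhood of this set in $\mathbb C^2$, the function $Y$ is holomorphic and bounded by some $C$.

Take $\epsilon$ and $B$ small, with $B\cap\mathbb R\subset I$. Suppose that
$$\rho\in B,\qquad\eta(\rho_0)-\epsilon\le\operatorname{Im}\theta\le\sigma_1,\qquad P_\rho(\theta)\in S.$$
By compactness, $\theta$ is then so close to a leading point for $\rho_0$ that the level curve through $(\theta,\rho)$ is a graph over $B$ with derivative at most $C$ in modulus. Following it to a real parameter gives
$$\operatorname{Im}\theta\le\eta(\rho')+C|\rho-\rho'|\qquad(\rho'\in B\cap\mathbb R).\tag{7}$$
Shrink $B$ so that its radius is less than $\min(\epsilon,\sigma_1)/(2C)$.

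(i) Applied to a leading point for $\rho_0$, (7) gives $\eta>\eta(\rho_0)-\epsilon$ on $B\cap\mathbb R$. So (7) applies to the leading points for every real $\rho\in B$, and $\eta$ is $C$-Lipschitz. The level curve $\vartheta(\rho)$ through a leading point for $\rho_0$ satisfies $\operatorname{Im}\vartheta(\rho)\le\eta(\rho)$ for real $\rho$, with equality at $\rho_0$. Hence the two derivatives agree there.

(ii) On $B$ we have $\eta(\rho_0)-\epsilon<\tilde\eta<\sigma_1$. By (7) with $\rho'=\operatorname{Re}\rho$, the function $g$ is holomorphic for $\tilde\eta(\rho)<\operatorname{Im}\theta\le\sigma_1$. Expand it there:
$$g=\sum_{n\in\mathbb Z}c_n(\rho)e^{in\theta}.$$
The coefficients are holomorphic on $B$. For real $\rho$ they equal $c_n(v_+,\rho)$, as one sees by shifting the contour in each term $P^{-l}$. So for $n\geq1$, $c_n$ vanishes at all zeros of $e^{2\pi in\rho}-1$ in $B$. Put
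$$g_0=\sum_{n\le0}c_n(\rho)e^{in\theta},\qquad U=\sum_{n\ge1}\frac{c_n(\rho)}{e^{2\pi in\rho}-1}\,e^{in\theta}.$$

Only the convergence of $U$ needs proof. Let $B'\subset B$ be a closed disc on which $\tilde\eta<y$, where $y\le\sigma_1$. Then $|c_n|\le C'e^{ny}$ on $B'$. The denominator is bounded below by an absolute constant outside the discs $|\rho-p/n|<1/(4n)$, $p\in\mathbb Z$. Inside these discs the quotient is holomorphic, so the maximum principle applies. Thus the quotient is $O(e^{ny})$ on compact subsets of the interior of $B'$. Hence $U$ converges locally uniformly where $\operatorname{Im}\theta>\tilde\eta(\rho)$. Equation (6) holds term by term. ∎

**Proposition 7.** *Suppose $\eta$ is differentiable at $\rho_0\in I$, and let $\theta_0$ be a leading point for $\rho_0$. Put $\theta_j=\theta_0+2\pi j\rho_0$. When $\theta_j$ is leading, put*
$$m_j=2\pi j+Y(\theta_0)-Y(\theta_j).$$
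*Let $J=\{j\in\mathbb Z:\theta_j\text{ is leading and }m_j=0\}$. Then $\sum_{j\in J}g\circ f^j$ continues holomorphically from the points $(\theta_0+iy,\rho_0)$, $y>0$ small, to a neighborhood of $(\theta_0,\rho_0)$ in $\mathbb C^2$.*

The set $J$ contains $0$. It is finite because $Y$ is bounded on the leading points.

*Proof.* Use the coordinates $t=\rho-\rho_0$ and $w=\theta-\theta_0-Y(\theta_0)t$. Telescoping (6) shows that, for every $n\geq1$,
$$\sum_{j=-n}^{n-1}g\circ f^j-U\circ f^n+U\circ f^{-n}\quad\text{is regular.}\tag{8}$$
We find the slopes of each term.

If $\theta_j$ is not leading, then $P_{\rho_0}(\theta_j)\notin S$, and $g\circ f^j$ is regular.

If $\theta_j$ is leading, then $m_j$ is real by Lemma 6(i), and
$$P_\rho(\theta+2\pi j\rho)=P_{\rho_0}\big(\theta_j+w+m_jt+O(|w|^2+|t|^2)\big).$$
Since $V\circ P_{\rho_0}$ is holomorphic just above the horizontal line through $\theta_j$, the function $g\circ f^j$ has slopes in $\{m_j\}$.

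By Lemma 6(i), $\eta(\operatorname{Re}\rho)=\operatorname{Im}\theta_0+\operatorname{Im}Y(\theta_0)\operatorname{Re}t+o(|t|)$. So $U\circ f^{\pm n}$ is holomorphic where
$$\operatorname{Im}w+(\operatorname{Re}Y(\theta_0)\pm2\pi n)\operatorname{Im}t>C|\operatorname{Im}t|+o(|t|).$$
It therefore has slopes in $\operatorname{Re}Y(\theta_0)\pm2\pi n+[-C,C]$.

Take $n$ so large that these two intervals avoid $0$ and $J\subset[-n,n-1]$. Then (8) says that $F_-+F_0+F_+$ is regular, where $F_0=\sum_{j\in J}g\circ f^j$ has slopes in $\{0\}$, and $F_\pm$ has slopes in a compact subinterval of $\pm(0,\infty)$. It follows that $F_+$ also has slopes in a compact subinterval of $(-\infty,0]$. By Lemma 5 it is regular. Likewise $F_-$ is regular, and hence so is $F_0$. ∎

We will use the following remark to control $J$. Let $\theta_0=\vartheta(\rho)$ be an analytic family of leading points with $P_\rho(\vartheta(\rho))$ constant. Whenever $\theta_j$ is leading,
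$$\frac{d}{d\rho}P_\rho(\vartheta(\rho)+2\pi j\rho)=m_jP_\rho'(\theta_j).\tag{9}$$
So in the cases of Lemma 4, the index $j$ belongs to $J$ for at most countably many $\rho$.

### 4.3. Cases (A) and (B) are impossible

In these cases $J\ne\{0\}$ for every pair $(\theta_0,\rho_0)$ as in Proposition 7. Indeed, put $s=P_{\rho_0}(\theta_0)\neq0$. Since $\operatorname{Re}G'>0$, the points $(1+\epsilon)s$ correspond to $\operatorname{Im}\theta>\eta(\rho_0)$ for small $\epsilon>0$. If $J=\{0\}$, the proposition would continue $V$ along this ray to $s$, contradicting $s\in S$.

In case (A), choose a real $\varphi$ with $e^{-i\varphi}\in S$, and take $\vartheta(\rho)=G_\rho(\varphi)$. By (9) and Lemma 4(a), $J=\{0\}$ for all but countably many $\rho$. This is a contradiction.

Consider case (B). The symmetries of $Y$ give $Y(-\bar\theta)=-\overline{Y(\theta)}$. So $x\mapsto\operatorname{Im}Y(x+i\eta)$ is even and $\pi$-periodic. By (P2), $\omega(P(x+i\eta))^2$ is not real for $0<x<\pi/2$. Hence, by (5), this function is strictly monotone on $[0,\pi/2]$.

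Let $\eta$ be differentiable at $\rho$, let $\theta_0$ be leading, and take $j\in J\setminus\{0\}$. The number $Y(\theta_j)-Y(\theta_0)=2\pi j$ is real and nonzero. By the monotonicity just proved, $\theta_j\equiv-\bar\theta_0$ modulo $\pi$. Thus, modulo $2\pi$ and for some $l\in\{0,1,2,3\}$,
$$\theta_0=\vartheta_{jl}(\rho):=\frac{l\pi}2-\pi j\rho+i\eta(\rho),\qquad\operatorname{Re}Y(\theta_0)=-\pi j .$$

Restrict $\rho$ to a nondegenerate compact subinterval of $I$. There $Y$ is bounded on leading points, so only finitely many pairs $(j,l)$ occur. For each pair, consider the set of $\rho$ such that $\vartheta_{jl}(\rho)$ is leading and $\operatorname{Re}Y(\vartheta_{jl}(\rho))=-\pi j$. These sets are closed, and they cover almost every point because $\eta$ is Lipschitz. So they cover the subinterval, and one of them contains an open interval.

On that open interval, Lemma 6(i) gives
$$\dot\vartheta_{jl}=-\pi j+i\dot\eta=Y(\vartheta_{jl})\quad\text{almost everywhere.}$$
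Hence the Lipschitz function $P_\rho(\vartheta_{jl}(\rho))$ is a constant $s$. By (P1), $P_\rho(\vartheta_{jl}+2\pi j\rho)=(-1)^l\bar s$ is constant too. This contradicts Lemma 4(a).

### 4.4. Case (C)

Now $S$ is real and $\eta=-\sigma$ is analytic. Let $V^+$ and $V^-$ be the restrictions of $V$ to the upper and lower half-planes.

Let $s\in S\setminus\{\pm z_*\}$, and take $\vartheta=\pm\chi_s-i\sigma$. By (9) and Lemma 4(b), $J=\{0\}$ for some $\rho$. Near $\vartheta$, the map $P$ is conformal and sends the side $\operatorname{Im}\theta>-\sigma$ into the domain of $V^\mp$. So Proposition 7 shows that both $V^+$ and $V^-$ continue across $s$.

The jump $V^+-V^-$ is therefore real analytic on $\mathbb R\setminus\{\pm z_*\}$. It vanishes for $|s|>1$, hence for $|s|>z_*$. Thus $V$ is holomorphic outside $[-z_*,z_*]$.

We claim that $V$ is meromorphic near $z_*$, with at most a simple pole. We may assume $z_*\in S$. By (9) and Lemma 4(c), there is $\rho_0$ for which the leading point $\theta_0=-\pi\rho_0-i\sigma$ has $J=\{0,1\}$. So $\Psi=g+g\circ f$ extends holomorphically near $(\theta_0,\rho_0)$. The vector field $\partial_\rho+Y\partial_\theta$ annihilates $g$. At $\rho=\rho_0$ we get
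$$(\partial_\rho+Y\partial_\theta)\Psi=m(\theta)\,(V^-\circ P)'(\theta+2\pi\rho_0),\qquad m(\theta)=2\pi+Y(\theta)-Y(\theta+2\pi\rho_0).$$

We have $P(\theta_0)=P(\theta_1)=z_*$ and $P'(\theta_1)=-P'(\theta_0)\ne0$. Since $\omega(z_*)\omega'(z_*)\ne0$, formula (5) gives $m''(\theta_0)=2Y''(\theta_0)\ne0$. So $m$ vanishes to order at most two, and $(V^-)'$ extends meromorphically to a disc about $z_*$ with at most a double pole.

This disc minus $[-z_*,z_*]$ is connected, so the extension agrees with $V'$ on all of that set. If its residue is $c$, then $\partial_\theta\Psi$ has residue $2c$ at $\theta_0$. Hence $c=0$, and integration proves the claim.

The same argument, translated by $\pi$, applies at $-z_*$. The jump now vanishes near the ends of $(-z_*,z_*)$, hence on the whole interval. So $V$ is rational, vanishes at infinity, and has at most simple poles at $\pm z_*$ and no others. This proves Theorem 3. ∎

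## 5. Two estimates

In this section constants are uniform for $E$ near $E_0$ and for $\rho$ in a compact subset of $(0,1/2)$. Let $\psi_E(\varphi)$ be the angle of the outer normal to $E$ at $X(\varphi)$, so that $\psi_E'=ab/D$.

**Lemma 8.** *Suppose a table with support function $h$ has an integrable rational caustic of rotation number $\rho$. Put $u=h-h_E$ and $v=(u\circ\psi_E)/\sqrt D$. If $n\ge1$ and $n\rho\in\mathbb Z$, then*
$$|c_{\pm n}(v,\rho)|\le Cn^2\|v\|_{H^1}^2 .$$

*Proof.* Put $\nu(x)=(\cos x,\sin x)$. The boundary point with normal $\nu(\psi)$ is $h(\psi)\nu(\psi)+h'(\psi)\nu'(\psi)$. An orbit reflected there at angle $\delta$ has incoming and outgoing lines with right-hand normals $\nu(x)$ and $\nu(y)$, where $x=\psi-\delta$ and $y=\psi+\delta$. Their signed distances from the origin are $h\cos\delta\mp h'\sin\delta$. These equal $-L_x$ and $L_y$, where, as in [BM],
$$L(x,y)=2h\Big(\frac{x+y}2\Big)\sin\frac{y-x}2 .$$
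Moreover $L_{xy}=\frac12(h+h'')(\psi)\sin\delta>0$ for $0<y-x<2\pi$.

Let $\gamma$ be the support function of the caustic. The billiard acts on the normal angles of its supporting lines by an increasing homeomorphism $\beta$ with $x<\beta(x)<x+2\pi$. Since all points are periodic, $\beta^n(x)=x+2\pi n\rho$. Put
$$Q(x,y)=\ell+\int_x^y\gamma-L(x,y).$$
The differential of this $C^1$ function vanishes on the graph of $\beta$, which is monotone and hence locally rectifiable. So we can choose the constant $\ell$ to make $Q$ vanish on the graph. Integrating $Q_{xy}=-L_{xy}$ twice gives
$$Q(x,y)=\int_{\beta(x)}^y\int_x^{\beta^{-1}(t)}L_{xy}(s,t)\,ds\,dt\ge0\qquad(0\le y-x\le2\pi).$$

Define $L_E$, $\beta_E$, $Q_E$ in the same way for $E$ and its caustic of rotation number $\rho$. For them the formula gives
$$Q_E(x,y)\ge c\,(y-\beta_E(x))^2.\tag{10}$$
Near the graph this holds because the integrand is bounded below and $\beta_E$ is a diffeomorphism. Away from the graph it follows from the monotonicity of $Q_E$ in $y$ on each side.

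For a sequence $\mathbf z=(z_0,\dots,z_n)$ write $L(\mathbf z)=\sum_{j<n}L(z_j,z_{j+1})$, and similarly for other functions of two variables. On sequences with $z_n-z_0=2\pi n\rho$, both $L+Q$ and $L_E+Q_E$ are constant. So, with $R=L-L_E$, there is a constant $A$ such that on these sequences
$$R(\mathbf z)=A-Q(\mathbf z)+Q_E(\mathbf z).$$

The chord of $E$ tangent to its caustic and arriving at $X(\Phi(\theta))$ has normal angle
$$\alpha(\theta)=\psi_E\big(\tfrac12(\Phi(\theta-2\pi\rho)+\Phi(\theta))\big).$$
This is a smooth diffeomorphism, and $\beta_E(\alpha(\theta))=\alpha(\theta+2\pi\rho)$. Put $\theta_j=\theta+2\pi j\rho$, and compare the two orbits
$$x_j=\alpha(\theta_j),\qquad y_j=\beta^j(x_0)=\alpha(\theta_j+\zeta_j).$$
The last equality defines $\zeta_j$, and $\zeta_0=\zeta_n=0$. Since $Q_E(\mathbf x)=Q(\mathbf y)=0$,
$$0\le A-R(\mathbf x)=R(\mathbf y)-R(\mathbf x)-Q_E(\mathbf y).\tag{11}$$
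Let $\zeta=\max_j|\zeta_j|$. By (10) and Cauchy–Schwarz,
$$Q_E(\mathbf y)\ge c\sum_j(\zeta_{j+1}-\zeta_j)^2\ge c\zeta^2/n .$$

Put
$$u^*(\psi)=|u(\psi)|+\sup_{t\ne0}\frac{|u(\psi+t)-u(\psi)|}{|t|}.$$
The Hardy–Littlewood maximal inequality for $u'$ gives $\|u^*\|_{L^2}\le C\|u\|_{H^1}$. Let $\psi_j=(x_j+x_{j+1})/2=\psi_E(\Phi(\theta_j))$. Since $R(x,y)=2u(\frac{x+y}2)\sin\frac{y-x}2$,
$$|R(\mathbf y)-R(\mathbf x)|\le C\zeta\sum_{j<n}u^*(\psi_j).$$
Insert both bounds in (11) and maximize over $\zeta$:
$$0\le A-R(\mathbf x)\le Cn\Big(\sum_{j<n}u^*(\psi_j)\Big)^2\le Cn^2\sum_{j<n}u^*(\psi_j)^2 .$$
Thus $A-R(\mathbf x)$ has $L^1(d\theta)$ norm at most $Cn^3\|u\|^2_{H^1}$.

By (1), $R(\mathbf x)=2\lambda\sum_{j<n}v(\Phi(\theta_j))$. Its Fourier coefficients at $\pm n$ are $2\lambda n\,c_{\pm n}(v,\rho)$. The $H^1$ norms of $u$ and $v$ are comparable, so the lemma follows. ∎

**Lemma 9.** *Let $s>0$. Every real continuous periodic $v$ satisfies*
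$$\|v\|_{H^{-s}}^2\le C\sum_{n\ge N}n^{-2s}|c_n(v,\rho_n)|^2+C\|v\|^2_{H^{-s-1}} .$$

*Proof.* Write $\rho_*=p/d$ in lowest terms. Then $\rho_n=\rho_*+r(n)/(dn)$, where $r(n)\in\{0,\dots,d-1\}$ is defined for all $n\in\mathbb Z$ by $r(n)\equiv-pn$ modulo $d$. Evaluate $Y$ at $\rho_*$, and put
$$\phi=v\circ\Phi_{\rho_*},\qquad a_r=e^{-irY/d},\qquad w=\sum_{l\ge1}l^{-s}\hat\phi(l)e^{il\theta}.$$
The Sobolev norms of $\phi$ and $v$ are comparable. Since $\phi$ is real,
$$\|v\|_{H^{-s}}\le C\|w\|_{L^2}+C\|v\|_{H^{-s-1}}.\tag{12}$$

Let $\theta_j=\theta+2\pi jp/d$. The projection of $a_rw$ onto the frequencies $n$ with $r(n)=r$ is
$$\frac1d\sum_{j=0}^{d-1}\xi_j^{\,r}\,w(\theta_j),\qquad\xi_j=\exp\frac{i\,(2\pi j-Y(\theta_j))}d .$$
By (4), the arguments of the $\xi_j$ increase strictly with $j$, by a total of $2\pi$ in $d$ steps. So $\xi_0,\dots,\xi_{d-1}$ are distinct. By compactness, the Vandermonde matrix $(\xi_j^r)$ has a uniformly bounded inverse. Solving for $w(\theta)$ and using Parseval gives
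$$\|w\|_{L^2}^2\le C\sum_{n\in\mathbb Z}\big|\widehat{a_{r(n)}w}(n)\big|^2.\tag{13}$$

Put $\Theta_n=G_{\rho_n}\circ\Phi_{\rho_*}$. A change of variables and Taylor's formula in $\rho$ give
$$c_n(v,\rho_n)=\widehat{b_n\phi}(n),\qquad b_n=\Theta_n'e^{-in(\Theta_n-\theta)}=a_{r(n)}+O(1/n),$$
where the error estimate holds in every $C^m$ norm. Therefore
$$\widehat{a_{r(n)}w}(n)-\mathbf 1_{n\ge N}\,n^{-s}c_n(v,\rho_n)=\sum_lM_{nl}\hat\phi(l),$$
where
$$M_{nl}=\mathbf 1_{l\ge1}\,l^{-s}\hat a_{r(n)}(n-l)-\mathbf 1_{n\ge N}\,n^{-s}\hat b_n(n-l).$$

We claim that
$$|M_{nl}|\le C(1+|l|)^{-s-1}(1+|n-l|)^{-2}.$$
The Fourier coefficients of $a_r$, $b_n$ and $n(b_n-a_{r(n)})$ decay rapidly, uniformly in $n$. If $n\ge N$, $l\ge1$ and $|n-l|\le l/2$, the claim follows from this and $|l^{-s}-n^{-s}|\le Cl^{-s-1}|n-l|$. In all other cases, either $M_{nl}=0$ or $1+|l|\le C(1+|n-l|)$, and rapid decay alone suffices.

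By Young's inequality, the sequence $\sum_lM_{nl}\hat\phi(l)$ has $\ell^2$ norm at most $C\|\phi\|_{H^{-s-1}}$. Together with (12) and (13), this proves the lemma. ∎

## 6. Proof of the rigidity theorems

**Proof of Theorem 1.** Put $s=\tau-2>5/2$, and exhaust $I\cap\mathbb Q$ by increasing finite sets $\mathcal F_m$. Suppose the theorem fails. Then there are non-elliptic tables with $h_m\to h_{E_0}$ in $H^\tau$ that have integrable rational caustics for all rotation numbers in $\{\rho_n:n\geq N\}\cup\mathcal F_m$.

Let $E_m$ minimize $\|h_m-h_E\|_{L^2}$ over a small compact neighborhood of $E_0$ in the five-dimensional manifold of ellipses. Then $E_m\to E_0$. So $u_m=h_m-h_{E_m}$ is nonzero and tends to $0$ in $H^\tau$. The same holds for $v_m=(u_m\circ\psi_{E_m})/\sqrt{D_{E_m}}$.

For large $m$ the minimum is interior, so $u_m$ is orthogonal to all first variations of $h_E$ at $E_m$. Under an infinitesimal affine map with velocity $\mathsf AX+\mathsf c$, the support function varies by the normal component of that velocity. Composing with $\psi_E$ and dividing by $\sqrt D$ turns this variation into
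$$(\mathsf AX+\mathsf c)\cdot(b\cos\varphi,a\sin\varphi)/D .$$
These functions span $\mathcal T_E$. Since $D\,d\psi_E=ab\,d\varphi$, we conclude that
$$v_m\perp\mathcal T_{E_m}\quad\text{in }L^2(d\varphi).\tag{14}$$

By Cauchy–Schwarz,
$$\|v_m\|_{H^1}^2\le\|v_m\|_{H^{-s}}\|v_m\|_{H^\tau}.$$
Put $\tilde v_m=v_m/\|v_m\|_{H^{-s}}$. Lemma 8 for $E_m$ gives
$$|c_{\pm n}(\tilde v_m,\rho)|\le Cn^2\|v_m\|_{H^\tau}\tag{15}$$
whenever $n\rho\in\mathbb Z$ and $\rho$ is one of the rotation numbers of the $m$th table listed above. The constant is uniform along the sequence $\rho_n$.

Since $\sum n^{4-2s}<\infty$, Lemma 9 gives
$$1\le C\|v_m\|_{H^\tau}^2+C\|\tilde v_m\|_{H^{-s-1}}^2 .$$
The first term tends to zero, and the embedding $H^{-s}\subset H^{-s-1}$ is compact. So a subsequence of $\tilde v_m$ converges in $H^{-s-1}$ to a distribution $v\ne0$.

Each rational $\rho\in I$ belongs to $\mathcal F_m$ for large $m$. The test functions $e^{-inG_\rho}G_\rho'/2\pi$ defining $c_n$ depend smoothly on the ellipse. Passing to the limit in (15), with $n$ and $\rho$ fixed, shows that $v$ satisfies the hypothesis of Theorem 3 for $E_0$. Hence $v\in\mathcal T_{E_0}$. Passing to the limit in (14) gives $v\perp\mathcal T_{E_0}$. So $v=0$, a contradiction. ∎

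**Proof of Corollary 2.** Take $\mathcal F$ from Theorem 1 with $\tau=5$. It does not depend on $r$ or $M$. Bounded subsets of $H^r$, $r>11/2$, and of $C^{5,\alpha}$ are precompact in $C^5$. On such a set, $\mu\to0$ in $C^1$ implies $\mu\to0$ in $C^5$. It remains to check that then $h\to h_{E_0}$ in $C^5$.

The parametrized boundary converges in $C^5$ to that of $E_0$. So its normal angle converges in $C^4$ to the diffeomorphism $\psi_{E_0}$, and the inverse maps converge in $C^4$ as well. Hence the boundary point $Z(\psi)$ with normal $\nu(\psi)$ converges in $C^4$. Both $h=Z\cdot\nu$ and $h'=Z\cdot\nu'$ therefore converge in $C^4$. Thus $h\to h_{E_0}$ in $C^5\subset H^5$, and Theorem 1 applies. ∎
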